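# André Permutations and the Twin Seidel Matrix Sequence: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han showed that the twin Seidel matrices give the joint distributions of two pairs of statistics on André permutations. We prove this by cutting one subtree off an increasing tree and applying induction to that subtree. The same induction identifies the marginal distributions with the Entringer numbers, and the trivariate generating functions follow from one first-order differential system.

*Key words and phrases.* Entringer numbers, André permutations, increasing trees, twin Seidel matrix sequence.

*Mathematics Subject Classifications.* 05A05, 05A15, 05A19, 11B68.

**Contents**

1. Introduction
2. From André permutations to increasing trees
3. The splitting of a tree
4. The deletion of a letter
5. The proofs of Theorems 1.1 and 1.2
6. Trivariate generating functions

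## 1. Introduction

Since André [An1881], the coefficients of $\tan u+\sec u$ have been known to count alternating permutations. Entringer [En66] refined that count by the first letter, and obtained a recurrence by erasing this letter. The same coefficients count the André permutations of Foata and Schützenberger [FSch73], which come in two kinds. Foata and Han [FH16] found four statistics on them having Entringer's distribution. Their main theorem says that the joint distributions of two pairs of these statistics obey a matrix version of Entringer's recurrence.

The first purpose of this paper is to give a short proof of that theorem (Theorem 1.2), together with the four marginal distributions (Theorem 1.1). The second is to recover the generating functions of [FH16] (Theorem 1.3). The proofs are self-contained. The method, and what it owes to earlier work, are described in §1.4.

1.1. *Entringer numbers.* Let $E_n(m)$ be the number of permutations $x_1<x_2>x_3<\cdots$ of $[n]=\{1,\dots,n\}$ with $x_1=m$. Erasing $x_1$, renumbering the other letters and taking complements gives

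$$E_1(1)=1,\qquad E_n(m)=\sum_{j=m}^{n-1}E_{n-1}(n-j)\quad(n\ge2,\ 1\le m\le n).\tag{1.1}$$

1.2. *André permutations and their statistics.* Permutations of a finite set of positive integers are written as words. Words of length $0$ or $1$ are both *André I* and *André II*. A longer word $w=v\,\min(w)\,v'$ is André I (resp. André II) when $v$ and $v'$ are, and the greatest (resp. smallest) letter of $vv'$ lies in $v'$. Let $\mathrm{And}^I_n$ and $\mathrm{And}^{II}_n$ be the sets of such permutations of $[n]$.

Write $\mathbf F\,w$, $\mathbf L\,w$ and $\mathbf{NL}\,w$ for the first, last and next to last letters of $w$. Write $\mathbf{grn}\,w$ for the greatest letter adjacent to $\max(w)$ in $w$.

**Theorem 1.1** [FH16]. *For $n\ge 2$ and $1\le m\le n$, each of the following statistics takes the value $m$ exactly $E_n(m)$ times:*

(i) $\mathbf F$ *on* $\mathrm{And}^I_n$;

(ii) $n-\mathbf{NL}$ *on* $\mathrm{And}^I_n$;

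(iii) $n+1-\mathbf L$ *on* $\mathrm{And}^{II}_n$;

(iv) $n-\mathbf{grn}$ *on* $\mathrm{And}^{II}_n$.

1.3. *The twin Seidel matrix sequence.* This sequence consists of the $n\times n$ matrices $A_n=(a_n(m,k))$ and $B_n=(b_n(m,k))$, for $n\ge2$. Below, a bullet means summation over an index, and $\Delta a_n(m,k):=a_n(m+1,k)-a_n(m,k)$, with the same notation for $b_n$. The only nonzero entries of $A_2$ and $B_2$ are $a_2(1,1)=b_2(2,1)=1$. For $n\ge3$ there are four rules.

**(R1)** The diagonals and last columns of $A_n$ and $B_n$ vanish. So do the last row of $A_n$, the first row of $B_n$, and the entry $b_n(n,1)$.

**(R2)** Three further rows are given by
$$a_n(1,k)=b_{n-1}(\bullet,k-1),\qquad b_n(n,k)=a_{n-1}(\bullet,k-1)\qquad(2\le k\le n-1),$$
$$b_n(n-1,k)=a_{n-1}(\bullet,k)\qquad(1\le k\le n-2).$$

**(R3)** For $3\le m+2\le k\le n-1$,
$$\Delta a_n(m,k)=-b_{n-1}(m,k-1),\qquad \Delta b_n(m,k)=a_{n-1}(m,k-1).$$

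**(R4)** Below the diagonal,
$$\Delta a_n(m,k)=-b_{n-1}(m,k)\qquad(1\le k<m\le n-1),$$
$$\Delta b_n(m,k)=a_{n-1}(m,k)\qquad(1\le k<m\le n-2).$$

These are the rules (TS1)–(TS5) of [FH16], regrouped. (The case $k=1$ of the last identity in (R2) is omitted from the printed range of (TS4.2), but it is needed, and it is included in §6.1 of that paper.) They determine the sequence, since each upper triangle is filled from the top down and each lower triangle from the bottom up. For instance, with dots for zeros,

$$A_4=\begin{pmatrix}\cdot&1&1&\cdot\\1&\cdot&1&\cdot\\\cdot&1&\cdot&\cdot\\\cdot&\cdot&\cdot&\cdot\end{pmatrix}\ \longrightarrow\ 
B_5=\begin{pmatrix}\cdot&\cdot&\cdot&\cdot&\cdot\\\cdot&\cdot&1&1&\cdot\\1&1&\cdot&2&\cdot\\1&2&2&\cdot&\cdot\\\cdot&1&2&2&\cdot\end{pmatrix},$$

$$B_4=\begin{pmatrix}\cdot&\cdot&\cdot&\cdot\\\cdot&\cdot&1&\cdot\\1&1&\cdot&\cdot\\\cdot&1&1&\cdot\end{pmatrix}\ \longrightarrow\ 
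A_5=\begin{pmatrix}\cdot&1&2&2&\cdot\\1&\cdot&2&2&\cdot\\1&2&\cdot&1&\cdot\\\cdot&1&1&\cdot&\cdot\\\cdot&\cdot&\cdot&\cdot&\cdot\end{pmatrix}.$$

**Theorem 1.2** [FH16]. *For $n\ge2$ and $1\le m,k\le n$,*
$$a_n(m,k)=\#\{w\in \mathrm{And}^I_n:(\mathbf F,\mathbf{NL})\,w=(m,k)\},$$
$$b_n(m,k)=\#\{w\in \mathrm{And}^{II}_n:(\mathbf L,\mathbf{grn})\,w=(m,k)\}.$$

1.4. *The method and earlier work.* In [FH16], Theorem 1.1 is proved first, by means of four bijections and the auxiliary statistics "spike" and "pit". The difference equations then require four more bijections, attached to the classes of tight and hooked permutations. We know of no other proof of Theorem 1.2.

The marginal distributions have been studied more often. On increasing trees, parts (iii) and (iv) of Theorem 1.1 go back to Poupard [Po82]; see also [KPP94, GSZ11]. Shin and Zeng [SZ20] deduced (iii) from the tree model. Lin, Wen and Yan [LWY26] refined the equidistribution of (i) and (iii) by the number of descents.

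Our proof has two steps. In Section 3 a tree is split into two trees, one carrying the index $m$ and the other the index $k$. For $B_n$ this uses a cyclic shift of subtrees, which is not new. Fu [Fu26] applies the same shift recursively, on trees whose vertices have zero or two children, to prove a different theorem of Foata and Han. The bijection $\phi$ of [FH16, §3], read on trees, also moves subtrees along the same path. Here the shift is applied only once, and empty subtrees are allowed.

The new step is in Section 4. Once the tree carrying $k$ is held fixed, the matrix recurrence reduces to the recurrence for the row sums on a smaller set. Conversely, summing the matrix recurrence over $k$ gives the recurrence for the row sums. One induction therefore proves both.

1.5. *Trivariate generating functions.* Put $s=x+y+z$ and

$$A^+=\sum_{1\le m<k\le n-1}a_n(m,k)\,\frac{x^{m-1}}{(m-1)!}\,\frac{y^{k-m-1}}{(k-m-1)!}\,\frac{z^{n-k-1}}{(n-k-1)!},$$

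$$A^-=\sum_{1\le k<m\le n-1}a_n(m,k)\,\frac{x^{n-m-1}}{(n-m-1)!}\,\frac{y^{m-k-1}}{(m-k-1)!}\,\frac{z^{k-1}}{(k-1)!}.$$

Define $B^+$ and $B^-$ in the same way from the $b_n(m,k)$, and let

$$B^0=\sum_{1\le k\le n-1}b_n(n,k)\,\frac{x^{n-k-1}}{(n-k-1)!}\,\frac{y^{k-1}}{(k-1)!}.$$

The next statement gathers Theorems 1.3–1.6 and formulas (1.23)–(1.24) of [FH16].

**Theorem 1.3.** *The contributions of even and odd $n$ to these series are as follows.*

| | $n$ even | $n$ odd |
|---|---|---|
| $A^+$ | $\dfrac{\cos x\cos z\sin s}{\cos^2s}$ | $\dfrac{\cos x\cos z}{\cos^2s}$ |
| $A^-$ | $\dfrac{\cos x\sin z}{\cos s}+\dfrac{\sin x\cos(x+y)}{\cos^2s}$ | $\dfrac{\cos(x+y)\cos(y+z)}{\cos^2s}$ |
| $B^+$ | $\dfrac{\sin x\cos z}{\cos^2s}$ | $\dfrac{\sin x\cos z\sin s}{\cos^2s}$ |
| $B^-$ | $\dfrac{\cos(x+y)\sin(y+z)}{\cos^2s}$ | $\dfrac{\cos x\cos(x+y)}{\cos^2s}-\dfrac{\sin x\sin z}{\cos s}$ |
| $B^0$ | $\dfrac{\cos x}{\cos(x+y)}$ | $\dfrac{\sin y}{\cos(x+y)}$ |

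## 2. From André permutations to increasing trees

We recall the classical encoding by trees [FSch73]. Let $X$ be a finite set of positive integers. A *tree on $X$* is a rooted tree with vertex set $X$ in which labels increase away from the root and every vertex has at most two children. The children are not ordered. The empty set carries one tree, denoted by $\varnothing$.

For $w=v\,\min(w)\,v'$, let $\tau(w)$ be the tree with root $\min(w)$ and subtrees $\tau(v)$, $\tau(v')$; the empty word is sent to $\varnothing$. Each André condition merely specifies which of the two subtrees of the root is written on the right. By induction, every tree is the image of exactly one André I word and exactly one André II word.

For a nonempty tree $T$, let $\mathbf F\,T$ be the first letter of its André I word, and $\mathbf L\,T$ the last letter of its André II word. In the latter word the subtree of the smallest child is always written on the right. Hence $\mathbf L\,T$ is the end of the *minimal chain*, the path that starts at the root and moves to the smallest child until it reaches a leaf.

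If $T$ has at least two vertices, let $\mathbf{pom}\,T$ be the parent of its maximum. Then
$$\mathbf{grn}\,w=\mathbf{pom}\,\tau(w).$$
Indeed, let $u$ be the factor, $v$ or $v'$, that contains $\max(w)$. If $u$ is a single letter, both sides equal $\min(w)$. Otherwise $\max(w)$ has a neighbor in $u$, which exceeds $\min(w)$, so neither side changes when $w$ is replaced by $u$, and induction applies. Also, an André I word ends with its maximum, so $\mathbf{NL}=\mathbf{grn}$ on such words.

Counting trees $T$ on $X$, we now put
$$\alpha_X(m)=\#\{T:\mathbf F\,T=m\},\qquad \beta_X(m)=\#\{T:\mathbf L\,T=m\},$$
and, when $\#X\ge2$,
$$a_X(m,k)=\#\{T:(\mathbf F,\mathbf{pom})\,T=(m,k)\},\qquad b_X(m,k)=\#\{T:(\mathbf L,\mathbf{pom})\,T=(m,k)\}.$$
Theorem 1.2 asserts that $a_{[n]}$ and $b_{[n]}$ obey the rules of §1.3.

## 3. The splitting of a tree

Let $\#X\ge2$. A *split* of $X$ is a pair $(U,V)$ of trees such that:

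- their vertex sets are complementary in $X$, and $U$ may be empty;
- $V$ contains $\min X$ and $\max X$, and its root has exactly one child.

Attaching $U$ to the root of $V$ is a bijection from the splits of $X$ onto the trees on $X$. Its inverse cuts off the subtree of the root that does not contain $\max X$. For splits of $X$ we adopt the convention
$$\mathbf F\,\varnothing:=\min X,\qquad \mathbf L\,\varnothing:=\max X.\tag{3.1}$$

**Proposition 3.1.** *With $(U,V)$ running over the splits of $X$,*
$$a_X(m,k)=\#\{(U,V):\mathbf F\,U=m,\ \mathbf{pom}\,V=k\},$$
$$b_X(m,k)=\#\{(U,V):\mathbf L\,U=m,\ \mathbf{pom}\,V=k\}.$$

*Proof.* If $T$ has split $(U,V)$, its André I word begins with that of $U$, followed by $\min X$. So $\mathbf F\,T=\mathbf F\,U$ and $\mathbf{pom}\,T=\mathbf{pom}\,V$, which proves the first formula.

For the second, let $d_0<d_1<\dots<d_r$ be the path in $T$ from the root to $\max X$. For $0\le i<r$, let $U_i$ be the possibly empty subtree hanging from $d_i$ off this path. Let $u_i$ be its root, with $u_i:=d_r$ if $U_i$ is empty. In both cases $u_i>d_i$. Let $j$ be the least index such that $u_j\le d_{j+1}$; it exists because $u_{r-1}\le d_r$. Thus
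$$u_i>d_{i+1}\quad(i<j),\qquad d_j<u_j\le d_{j+1}.\tag{3.2}$$
The minimal chain therefore follows the path as far as $d_j$. If $U_j$ is nonempty, it then enters $U_j$. If $U_j$ is empty, then $j=r-1$ and it ends at $\max X$. In both cases $\mathbf L\,T=\mathbf L\,U_j$.

Keep the path, and hang from $d_0,\dots,d_{r-1}$, in this order, the subtrees
$$U_j,\ U_0,\ \dots,\ U_{j-1},\ U_{j+1},\ \dots,\ U_{r-1}.$$
By (3.2) the result $\sigma T$ is again increasing. Its split $(U,V)$ has $U=U_j$, so $\mathbf L\,U=\mathbf L\,T$, while $\mathbf{pom}\,V=d_{r-1}=\mathbf{pom}\,T$.

Finally, $\sigma T$ determines the path and the number $u_j$. It therefore determines $j$, by the second part of (3.2), and hence $T$. So $\sigma$ is an injection of the finite set of trees on $X$ into itself, and thus a bijection. ∎

*Example.* The André II word $6\,1\,9\,4\,8\,2\,7\,3\,5$ has $(\mathbf L,\mathbf{grn})=(5,4)$. Its tree $T$ has path $1,2,4,9$ and $j=1$. In $\sigma T$ the letter $5$ ends the minimal chain of the subtree $U$ on $\{3,5,7\}$, and $4$ is still the parent of $9$.

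```
      1                            1
     / \                         /   \
    6   2                       3     2
      /   \         --->       / \   / \
     3     4                  5   7 6   4
    / \   / \                          / \
   5   7 8   9                        8   9
```

## 4. The deletion of a letter

**Theorem 4.1.** *Let $\#X\ge2$, $m\in X$ and $Y=X\setminus\{m\}$. Then*
$$\alpha_X(m)=\sum_{j>m}\beta_Y(j),\qquad \beta_X(m)=\sum_{j<m}\alpha_Y(j).\tag{4.1}$$
*If moreover $\min X<m<\max X$, then for every $k$*
$$a_X(m,k)=\sum_{j>m}b_Y(j,k),\qquad b_X(m,k)=\sum_{j<m}a_Y(j,k).\tag{4.2}$$

*Proof.* We use induction on $\#X$, and count splits as in Proposition 3.1.

First let $m$ be an extreme element of $X$. If $U$ is nonempty, then $\mathbf F\,U$ and $\mathbf L\,U$ are vertices of $U$, so they are not extreme. The number of splits with $U$ empty is the number $t$ of trees on a set of size $\#X-1$. By (3.1),
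$$\alpha_X(\min X)=\beta_X(\max X)=t,\qquad \alpha_X(\max X)=\beta_X(\min X)=0.\tag{4.3}$$
This is (4.1) for extreme $m$, and it settles the case $\#X=2$.

Now let $\min X<m<\max X$. The sets $X$ and $Y$ have the same extremes, so (3.1) means the same for both. In every split counted on either side of (4.2), the tree $V$ avoids $m$ and has $\mathbf{pom}\,V=k$. Fix such a $V$, and let $S$ be the complement of its vertex set in $X$. Then $m\in S$ and $\#S<\#X$. The contributions of $V$ to the two sides of the first identity in (4.2) are
$$\#\{U\text{ on }S:\ \mathbf F\,U=m\}\qquad\text{and}\qquad\#\{U'\text{ on }S\setminus\{m\}:\ \mathbf L\,U'>m\}.$$
If $S=\{m\}$, both equal $1$, because $\mathbf L\,\varnothing=\max X>m$. Otherwise they are equal by (4.1) for $S$. For the second identity the contributions are
$$\#\{U\text{ on }S:\ \mathbf L\,U=m\}\qquad\text{and}\qquad\#\{U'\text{ on }S\setminus\{m\}:\ \mathbf F\,U'<m\}.$$
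They agree for the same reasons, since $\mathbf F\,\varnothing=\min X<m$.

Summing over $V$ gives (4.2). Summing (4.2) over $k$ gives (4.1) for $X$, which completes the induction. ∎

## 5. The proofs of Theorems 1.1 and 1.2

In this section $a_n,b_n,\alpha_n,\beta_n$ denote the tree counts for $X=[n]$. The column sums $a_n(\bullet,k)$ and $b_n(\bullet,k)$ both count the trees with $\mathbf{pom}=k$. Call this number $\gamma_n(k)$.

5.1. *Proof of Theorem 1.2.* The only tree on $[2]$ has $(\mathbf F,\mathbf L,\mathbf{pom})=(1,2,1)$, as required. Let $n\ge3$.

The last columns vanish because $\mathbf{pom}<n$. The last row of $A_n$ and the first row of $B_n$ vanish by (4.3). For $1<m<n$ the diagonal entries vanish because $U$ and $V$ are disjoint. The entries $a_n(1,k)$ and $b_n(n,k)$ count splits with $U$ empty, in which $V$ is a tree on $\{2,\dots,n\}$ hung from the root $1$. They are therefore zero for $k=1$, and
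$$a_n(1,k)=b_n(n,k)=\gamma_{n-1}(k-1)\qquad(2\le k\le n-1).\tag{5.1}$$
This proves (R1) and the first two identities of (R2).

Let $k\le n-1$ and $k\ne m$. Renumbering $[n]\setminus\{m\}$ increasingly as $[n-1]$ sends $k$ to $k'$, where $k'=k-1$ if $k>m$ and $k'=k$ if $k<m$. For $1<m<n$, identities (4.2) become
$$a_n(m,k)=\sum_{j=m}^{n-1}b_{n-1}(j,k'),\qquad b_n(m,k)=\sum_{j=1}^{m-1}a_{n-1}(j,k').\tag{5.2}$$
By the values just found, both formulas also hold for $m=1$, and the first holds for $m=n$.

Since the last row of $A_{n-1}$ is zero, the second formula with $m=n-1$ is the last identity of (R2). If $k\notin\{m,m+1\}$, then $k'$ is the same for rows $m$ and $m+1$. Subtracting (5.2) for these two rows gives (R3) and (R4). ∎

5.2. *Proof of Theorem 1.1.* We have $\alpha_1(1)=\beta_1(1)=1$, and for $n\ge2$ identities (4.1) read
$$\alpha_n(m)=\sum_{j=m}^{n-1}\beta_{n-1}(j),\qquad \beta_n(m)=\sum_{j=1}^{m-1}\alpha_{n-1}(j).\tag{5.3}$$
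Comparison with (1.1) shows, by induction, that
$$\alpha_n(m)=\beta_n(n+1-m)=E_n(m).$$
This proves (i) and (iii).

A tree on $[n+1]$ has $(\mathbf L,\mathbf{pom})=(n+1,k)$ exactly when it arises from a tree on $[n]$ with $\mathbf L=k$ by attaching $n+1$ to the leaf $k$. Hence
$$b_{n+1}(n+1,k)=\beta_n(k)=E_n(n+1-k)\qquad(1\le k\le n).\tag{5.4}$$
Together with (5.1), this gives
$$\gamma_n(k)=b_{n+1}(n+1,k+1)=E_n(n-k)\qquad(1\le k\le n-1),\tag{5.5}$$
which proves (ii) and (iv). ∎

## 6. Trivariate generating functions

Put $D=\partial_x-\partial_y$. The following lemma takes the place of the formulas for Seidel matrices and Seidel triangle sequences [Du82, FH14], and rests on the same idea.

**Lemma 6.1.** *Let $P,Q$ be real formal power series in $x,y,z$ with $DP=-Q$ and $DQ=P$. Put $P_0=P(0,x+y,z)$ and $Q_0=Q(0,x+y,z)$. Then*
$$P=P_0\cos x-Q_0\sin x,\qquad Q=P_0\sin x+Q_0\cos x.$$

*Proof.* With $I=\sqrt{-1}$, the series $W=e^{-Ix}(P+IQ)$ satisfies $DW=0$. Hence $W(x,y,z)=W(0,x+y,z)=P_0+IQ_0$. ∎

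6.1. *The Entringer numbers.* We first rederive the known formula for
$$G(x,y)=\sum_{1\le m\le n}E_n(m)\frac{x^{m-1}}{(m-1)!}\frac{y^{n-m}}{(n-m)!}.$$
This is the series of the $\alpha_n(m)$, and $H(x,y)=G(y,x)$ is that of the $\beta_n(m)$. Taking differences in (5.3) gives $DG=-H$ and $DH=G$. Moreover $H(0,y)=1$. With $E(y):=G(0,y)$, the lemma yields
$$G(x,y)=E(x+y)\cos x-\sin x.$$
Since $G(x,0)=1$, we get $E(x)=(1+\sin x)/\cos x$. Therefore
$$G(x,y)=\frac{\cos x+\sin y}{\cos(x+y)},\qquad \partial_yG(x,y)=\cos x\;E'(x+y),\qquad E'(s)=\frac{1+\sin s}{\cos^2s}.$$
By (5.4) we have $B^0=G(x,y)$.

In the next two subsections, "coefficient" means the coefficient of $x^py^qz^r/(p!\,q!\,r!)$.

6.2. *The upper triangles.* The coefficient of $A^+$ is $a_n(m,k)$ with
$$(m,k,n)=(p+1,\ p+q+2,\ p+q+r+3).$$
That of $DA^+$ is $\Delta a_{n+1}(m,k+1)$, and likewise for $B^+$. So (R3) gives $DA^+=-B^+$ and $DB^+=A^+$.

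For $p=0$ we have $b_n(1,k)=0$, and $a_n(1,k)=E_{q+r+2}(r+1)$ by (5.1) and (5.5). Thus $B^+(0,y,z)=0$ and $A^+(0,y,z)=\partial_yG(z,y)=\cos z\;E'(y+z)$. By the lemma,
$$A^+=\cos x\cos z\;E'(s),\qquad B^+=\sin x\cos z\;E'(s).\tag{6.1}$$

6.3. *The lower triangles.* The coefficient of $A^-$ is $a_n(m,k)$ with
$$(m,k,n)=(q+r+2,\ r+1,\ p+q+r+3).$$
That of $DA^-$ is $-\Delta a_{n+1}(m,k)$, and likewise for $B^-$. So (R4) gives $DB^-=-A^-$ and $DA^-=B^-$.

For $p=0$ we have $m=n-1$, and (5.2), (5.4), (R2) and (5.5) give
$$a_n(n-1,k)=b_{n-1}(n-1,k)=E_{q+r+1}(q+1),$$
$$b_n(n-1,k)=\gamma_{n-1}(k)=E_{q+r+2}(q+1).$$
Thus $A^-(0,y,z)=G(y,z)$ and $B^-(0,y,z)=\partial_zG(y,z)=\cos y\;E'(y+z)$. By the lemma,
$$\begin{aligned}A^-&=\sin x\cos(x+y)\,E'(s)+\cos x\;G(x+y,z),\\ B^-&=\cos x\cos(x+y)\,E'(s)-\sin x\;G(x+y,z).\end{aligned}\tag{6.2}$$

6.4. *Proof of Theorem 1.3.* The matrices of order $n$ contribute terms of total degree $n-3$ to $A^\pm$ and $B^\pm$, and of total degree $n-2$ to $B^0$. It therefore suffices to separate the even and odd parts of (6.1), (6.2) and $G(x,y)$. Together with
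$$\cos x\cos s+\sin x\sin s=\cos(y+z),\qquad \cos x\sin s-\sin x\cos s=\sin(y+z),$$
this gives the ten entries of the table. ∎
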